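\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\HH{\mathcal H}
\def\J{\mathscr J}
\def\U{\mathscr U}
\def\e{\mathrm e}
\def\dd{\mathrm d}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the spectral and scattering theorem
for perturbed topological crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
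We give a short proof of the theorem of Parra and Richard on Schr\"odinger
operators on perturbed periodic graphs, under its original short-range and
long-range hypotheses. The thresholds are critical values of one explicit
polynomial function, and so they are finite in number. Away from them,
commutators with bounded multiplication operators give a weighted inequality
from which all the assertions follow. Neither a stratification of the Bloch
variety nor Mourre theory is used.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of
Parra and Richard \cite{PR}. That theorem compares a periodic Schr\"odinger
operator $H_0$ on a discrete graph with an operator $H$ obtained by perturbing
the potential and the measure. Away from a discrete set of thresholds, the
eigenvalues of $H$ have finite multiplicity and do not accumulate, and there is
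no singular continuous spectrum. If the perturbation is short-range, the local
wave operators exist and are complete.

The case of $\Z^d$ was treated earlier in \cite{BS}, and compactly supported
perturbations of a class of lattices in \cite{AIM}. Later works deal with
Gauss--Bonnet operators \cite{P} and with the addition of infinitely many edges
\cite{RT}. For a general crystal, the difficulty is that the eigenvalues of the
Floquet matrix $h(\xi)$ may cross in an arbitrary way. Direct resolvent
estimates, such as those of \cite{BFS}, are obtained under hypotheses on the
crossings.

The proof in \cite{PR} follows G\'erard and Nier \cite{GN}. It stratifies the
Bloch variety, builds a conjugate operator $A$ from the strata and the spectral
projections of $h(\xi)$, and proves that $A$ is essentially self-adjoint. The
$C^{1,1}(A)$ regularity of the perturbations is then studied with toroidal
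pseudodifferential operators, and the conclusion is drawn from the abstract
theory of \cite{ABG}. Nier and G\'erard \cite{NG} have since reported a problem
with the second commutator in the construction of \cite{GN}. They repair it by
a finer construction, which involves unitary connections and the incidence
relations between strata.

Two observations allow us to omit all of these steps. The first one concerns
the function $\tr\big(M^*h(\xi)M\big)$, where $M$ is a square matrix of
Hilbert--Schmidt norm one. This function is smooth whatever the crossings are,
and it has finitely many critical values. If $\lambda$ is not one of them, then
for each $\xi$ some directional derivative $v\cdot\nabla h(\xi)$ is positive on
$\ker\big(h(\xi)-\lambda\big)$. The second observation is that these directions
need not be glued into one conjugate operator. After a scalar cutoff in $\xi$
we commute with a bounded function of the position in the direction $v$. Such a
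function commutes with the potential, and no second commutator appears. Beyond
elementary analysis we rely on three textbook results, stated where they are
used: the theorem of Sard, the theorem of Tarski and Seidenberg, and Kato's
smoothness criterion.

Several of our tools are borrowed. The positivity of a directional derivative
on a kernel is Ivrii's microhyperbolicity condition \cite{Iv}, and in
\cite{GN,NG} it is deduced from the stratification. For scalar symbols, the
reduction to one direction and the supremum over scales used below go back to
Agmon and H\"ormander \cite{AH}. The joint use of the theorems of Sard and
Tarski--Seidenberg is also classical for such symbols \cite[Sec.~14.3]{Ho}.
Positive commutators with bounded operators belong to the method of Putnam,
Kato and Lavine \cite[Sec.~XIII.7]{RS}. For resolvent bounds obtained by
contradiction, by energy estimates, or with bounded weights depending on a
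scale, see \cite{GJ,Ge,IS}. The splitting of the long-range potential in
Lemma~\ref{lem_adm} is taken from \cite{PR}. What we believe to be new is the
description of the thresholds in Section~\ref{sec_per}, together with the
reduction of the whole theorem to the inequality \eqref{eq_main}.

The paper is organized as follows. Section~\ref{sec_frame} contains the setting
and the statement. In Section~\ref{sec_per} we decompose the periodic operator
and study its thresholds. The weighted inequality is proved in
Section~\ref{sec_comm}, and the theorem is deduced from it in
Section~\ref{sec_proof}.

\section{Framework and main result}\label{sec_frame}

We first recall the setting of \cite{PR}, and then state the theorem.

Let $X$ be a graph, possibly with loops and multiple edges, with vertex set
$V(X)$ and set of oriented edges $A(X)$. An edge $\e$ has an origin $o(\e)$, a
terminus $t(\e)$ and a reverse $\bar\e$, and $A_x$ is the set of edges with
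origin $x$. As in \cite{Su} and in the proofs of \cite{PR}, graphs are
connected. We suppose that $X$ is a \emph{topological crystal}, that is, a
regular covering of a finite graph with transformation group $\Z^d$, $d\geq1$.
Thus $X$ is locally finite, and there are vertices $x_1,\dots,x_n$ such that
each vertex can be written in a unique way as $x=\mu x_k$ with $\mu\in\Z^d$.
We put $[x]:=\mu$ and $[\e]:=[o(\e)]$.

A \emph{measure} $m$ is a strictly positive function on vertices and edges with
$m(\e)=m(\bar\e)$. It defines the space $l^2(X,m)$, with
$\|f\|^2=\sum_x m(x)|f(x)|^2$, and the Laplacian
\[
[\Delta(X,m)f](x)=\sum_{\e\in A_x}c(\e)\big(f(t(\e))-f(x)\big),
\qquad c(\e):=\frac{m(\e)}{m(o(\e))}.
\]
Let $m_0$ be a $\Z^d$-periodic measure, with corresponding ratio $c_0$, and let
$R_0$ and $R$ be real functions on $V(X)$, with $R_0$ periodic. The two
operators to be compared are
\[
H_0=-\Delta(X,m_0)+R_0\ \text{ in } l^2(X,m_0),\qquad
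H=-\Delta(X,m)+R\ \text{ in } l^2(X,m).
\]
Multiplication by $(m/m_0)^{1/2}$ is a unitary map
$\J:l^2(X,m)\to l^2(X,m_0)$.

A function $a$ on $\Z^d$ is called \emph{short-range} if
\[
\int_1^\infty\dd s\,\sup_{s<|\mu|<2s}|a(\mu)|<\infty .
\]
The same definition applies to functions on $V(X)$ or on $A(X)$, with $|[x]|$
or $|[\e]|$ in place of $|\mu|$. Under the hypotheses below, $H_0$ and $H$ are
bounded and self-adjoint. Their spectral measures are denoted by $E_{H_0}$ and
$E_H$.

\begin{Theorem}\label{thm_main}
Assume that $R-R_0=R_s+R_l$, where $R_l$ tends to $0$ at infinity, and that the
three functions
\[
c-c_0,\qquad R_s,\qquad \e\mapsto R_l(t(\e))-R_l(o(\e))
\]
are short-range. There is a finite set $\tau\subset\R$, depending only on
$H_0$, with the following properties for every closed interval
$I\subset\R\setminus\tau$.
\begin{enumerate}
\item $H_0$ has no eigenvalue in $I$, and $H$ has at most finitely many,
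counted with multiplicity.
\item Neither $H_0$ nor $H$ has singular continuous spectrum in $I$.
\item If $R_l\equiv0$, the local wave operators
\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}\J^*e^{-itH_0}E_{H_0}(I)
\]
exist, and both have the range $E_H^{ac}(I)\,l^2(X,m)$.
\end{enumerate}
\end{Theorem}

\section{Periodic operator and its thresholds}\label{sec_per}

In this section we transfer the operators to $\Z^d$, define the set $\tau$, and
prove the only fact about the band structure that will be needed.

Let $\HH:=l^2(\Z^d;\C^n)$, which we identify with the unweighted space
$l^2(V(X))$ by $u(\mu)_k=u(\mu x_k)$. The map $\U_mf:=m^{1/2}f$ is unitary from
$l^2(X,m)$ to $\HH$, and
\begin{equation}\label{eq_H}
[\U_mH\U_m^*u](x)=-\sum_{\e\in A_x}\sqrt{c(\e)c(\bar\e)}\;u(t(\e))
+\Big(R(x)+\sum_{\e\in A_x}c(\e)\Big)u(x).
\end{equation}
The same formula with $c_0$ and $R_0$ gives $\U_{m_0}H_0\U_{m_0}^*$. From now
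on $H$ and $H_0$ stand for these operators in $\HH$. Since
$\U_m=\U_{m_0}\J$, the map $\J$ becomes the identity.

A bounded operator $T$ in $\HH$ is a matrix of blocks $T(\mu,\nu)\in M_n(\C)$.
The blocks of $H$ and $H_0$ vanish for
$|\mu-\nu|>L:=\max_\e|[t(\e)]-[o(\e)]|$. By periodicity $H_0(\mu,\nu)$ has the
form $h_{\mu-\nu}$. The Fourier transform
$u\mapsto\sum_\mu e^{-i\xi\cdot\mu}u(\mu)$ therefore turns $H_0$ into
multiplication by the Hermitian trigonometric polynomial
\[
h(\xi)=\sum_{|\mu|\leq L}e^{-i\xi\cdot\mu}h_\mu,
\qquad \xi\in\T^d:=\R^d/2\pi\Z^d .
\]
Any other function on $\T^d$ will be identified with the Fourier multiplier
that it defines in $\HH$.

\begin{Definition}
A real number $\lambda$ belongs to the \emph{set of thresholds} $\tau$ if there
are $\xi\in\T^d$ and $M\in M_n(\C)$ such that
\begin{equation}\label{eq_tau}
\tr(M^*M)=1,\qquad h(\xi)M=\lambda M,\qquad
\tr\big(M^*\partial_jh(\xi)M\big)=0\quad(j=1,\dots,d).
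\end{equation}
\end{Definition}

\begin{Proposition}\label{prop_finite}
The set $\tau$ is finite.
\end{Proposition}

\begin{proof}
Consider $\Phi(\xi,M):=\tr\big(M^*h(\xi)M\big)$ on the product of $\T^d$ and
the sphere $\tr(M^*M)=1$. At a solution of \eqref{eq_tau} one has
$\Phi=\lambda$ and $\nabla_\xi\Phi=0$. The derivative of $\Phi$ along a vector
$M'$ tangent to the sphere is $2\lambda\re\tr(M^*M')=0$. So $\lambda$ is a
critical value of $\Phi$. By Sard's theorem \cite{Sa}, the critical values of a
smooth real function on a compact manifold form a null set. Hence $\tau$ has
measure zero.

The equations \eqref{eq_tau} are polynomial in $\lambda$, $\cos\xi_j$,
$\sin\xi_j$ and the real and imaginary parts of the entries of $M$. Thus $\tau$
is the projection of a real algebraic set on a coordinate axis. By the
Tarski--Seidenberg theorem \cite[Thm.~2.2.1]{BCR}, such a projection is a
finite union of points and intervals. Being a null set, $\tau$ is finite.
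\end{proof}

Because $M$ is a matrix and not a vector, \eqref{eq_tau} takes into account all
convex combinations of the velocities in an eigenspace. This is the point of
the next proof.

\begin{Lemma}\label{lem_dir}
Let $\lambda\in\R\setminus\tau$. There are constants $\gamma,C_0>0$, finitely
many unit vectors $v_\ell\in\R^d$, and functions
$\chi_\ell,\psi_\ell\in C^\infty(\T^d;\R)$ such that $\sum_\ell\chi_\ell=1$,
$\psi_\ell\chi_\ell=0$ and
\begin{equation}\label{eq_pos}
v_\ell\cdot\nabla h+C_0(h-\lambda)^2+C_0\psi_\ell^2\geq\gamma
\quad\text{on }\T^d .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $\xi$, and consider the compact set of the vectors
$\la y,\nabla h(\xi)y\ra\in\R^d$, where $y$ runs over the unit vectors of
$K:=\ker\big(h(\xi)-\lambda\big)$. If a convex combination
$\sum_kt_k\la y_k,\nabla h(\xi)y_k\ra$ vanished, then
$M:=(\sum_kt_ky_ky_k^*)^{1/2}$, whose range lies in $K$, would solve
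\eqref{eq_tau}. So the convex hull of this set does not contain $0$. By
separation there is a unit vector $v$ such that
$\la y,v\cdot\nabla h(\xi)y\ra>0$ for all unit vectors $y\in K$. (If $K=\{0\}$,
any $v$ will do.)

On the compact set of unit vectors $y\in\C^n$ with
$\la y,v\cdot\nabla h(\xi)y\ra\leq0$, the quantity $|(h(\xi)-\lambda)y|$ is
then bounded away from $0$. For large $C_0$ the matrix
$v\cdot\nabla h+C_0(h-\lambda)^2$ is therefore positive definite at $\xi$, and
uniformly so on an open neighborhood of $\xi$. Cover $\T^d$ by finitely many
such neighborhoods $\mathcal O_\ell$ and take a subordinate partition of unity
$\{\chi_\ell\}$. Choose $\psi_\ell$ equal to $0$ on the support of $\chi_\ell$
and to $1$ outside $\mathcal O_\ell$. Then \eqref{eq_pos} holds once $C_0$ is
large enough.
\end{proof}

\begin{Remark}
The set $\tau$ is contained in the set of thresholds of \cite{PR}, so no energy
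is lost. Indeed, let $\lambda$ be an eigenvalue of $h(\xi)$ outside the latter
set. The stratum through $(\lambda,\xi)$ contains a smooth curve
$(\lambda+t,\xi(t))$ with $\xi(0)=\xi$. The multiplicity is constant along it,
so the eigenprojection $\pi(t)$ is smooth. Differentiating
$\big(h(\xi(t))-\lambda-t\big)\pi(t)=0$ at $t=0$ gives
$\pi\,(\xi'\cdot\nabla h)\,\pi=\pi$, which is incompatible with \eqref{eq_tau}.
This remark is not used below.
\end{Remark}

\section{Weights and the commutator estimate}\label{sec_comm}

This section is devoted to the inequality \eqref{eq_main}. We begin with some
rules for handling weights, and then carry out the commutator argument.

\subsection{A few facts about weights}

Functions on $\Z^d$ are identified with multiplication operators, and $N$
denotes the position operator. We write $\la\mu\ra:=1+|\mu|$ and
$\triangle_ja(\mu):=a(\mu+\delta_j)-a(\mu)$, where $\{\delta_j\}$ is the
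canonical basis of $\Z^d$.

A \emph{weight} is a function $w:\Z^d\to(0,\infty)$ such that
$w(\mu)\leq\la\mu-\nu\ra^kw(\nu)$ for some exponent $k\geq0$ and all $\mu,\nu$.
Products and positive powers of weights are weights. Examples with $k=1$ are
$\la\mu\ra$ and
\[
p_r(\mu):=(1+|\mu|/r)^{-1},\qquad r\geq1 .
\]
Note that $p_r$ increases to $1$ as $r\to\infty$, and that
$1\leq\la\mu\ra p_r(\mu)\leq r$. For a bounded operator $T$ we write $T=O(w)$
if
\[
\|T(\mu,\nu)\|\leq C_q\,w(\mu)\la\mu-\nu\ra^{-q}\qquad\text{for every }q\geq0.
\]
In particular, smooth Fourier multipliers are $O(1)$.

\begin{Lemma}\label{lem_O}
Let $w$ and $w'$ be weights.
\begin{enumerate}
\item[(i)] If $T=O(w)$ and $T'=O(w')$, then $T^*=O(w)$ and $TT'=O(ww')$.
\item[(ii)] If $T=O(ww')$, then $|\la u,Tu'\ra|\leq C\|wu\|\,\|w'u'\|$. In
particular, $T=O(w)$ implies $\|Tu\|\leq C\|wu\|$.
\item[(iii)] If $T=O(1)$, and if $a$ is a bounded scalar function with
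$|\triangle_ja|\leq w$ for all $j$, then $[a,T]=O(w)$.
\end{enumerate}
The resulting constants depend only on $d$, on the exponents of the weights,
and on the constants $C_q$ in the hypotheses.
\end{Lemma}

\begin{proof}
Moving a weight from $\mu$ to $\nu$ costs a fixed power of $\la\mu-\nu\ra$, and
a convolution of rapidly decreasing sequences is rapidly decreasing. This gives
(i). In (ii) one has $\|T(\mu,\nu)\|\leq Cw(\mu)w'(\nu)\la\mu-\nu\ra^{-d-1}$,
and Young's inequality applies. For (iii), the blocks of $[a,T]$ are
$(a(\mu)-a(\nu))T(\mu,\nu)$, and summation along a shortest lattice path gives
$|a(\mu)-a(\nu)|\leq d\,\la\mu-\nu\ra^{k+1}w(\mu)$.
\end{proof}

Short-range functions can be described with the weights $p_r$. For a nonzero
$\alpha\geq0$ in $L^1(1,\infty)$ put
\begin{equation}\label{eq_rho}
\rho_\alpha(\mu):=\int_1^\infty\frac{\dd s}{s}\,\alpha(s)\,p_s(\mu)^2 .
\end{equation}
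This is a weight with exponent $2$. It is bounded by $\|\alpha\|_1$ and tends
to $0$ at infinity.

\begin{Lemma}\label{lem_sr}
A function $a$ on $\Z^d$ is short-range if and only if $|a|\leq\rho_\alpha$ for
some $\alpha$. In particular, translates of short-range functions are
short-range. Moreover, given $\alpha$ and $\eps>0$, there are
$\delta\in(0,\eps]$ and $\beta$ with $\|\beta\|_1\leq\eps$ such that
$\min(\rho_\alpha,\delta)\leq\rho_\beta$.
\end{Lemma}

\begin{proof}
The function $\rho_\alpha$ is short-range because it decreases with $|\mu|$ and
$\int_0^\infty\dd t\,(1+t/s)^{-2}=s$. Conversely, for a short-range $a\neq0$
set
\[
\alpha_a(s):=\frac{9}{\ln2}\Big(\sup_{s<|\mu|<2s}|a(\mu)|
+1_{[1,2]}(s)\max_{|\mu|<2}|a(\mu)|\Big).
\]
Restrict the integral \eqref{eq_rho} to $|\mu|/2<s<|\mu|$ if $|\mu|\geq2$, and
to $1<s<2$ otherwise. There $p_s(\mu)\geq1/3$, and so
$|a|\leq\rho_{\alpha_a}$. Translates are covered because $\rho_\alpha$ is a
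weight. Finally, for $a=\min(\rho_\alpha,\delta)$, dominated convergence shows
that $\|\alpha_a\|_1\to0$ as $\delta\to0$.
\end{proof}

\subsection{The commutator estimate}

Fix $\lambda\in\R\setminus\tau$ and one of the pairs
$(v,\psi)=(v_\ell,\psi_\ell)$ of Lemma~\ref{lem_dir}. For $r\geq1$ define
\[
w_r(\mu):=(1+|v\cdot\mu|/r)^{-1},\qquad F_r(\mu):=(v\cdot\mu)\,w_r(\mu).
\]
Then $w_r$ is a weight with exponent $1$, and
\begin{equation}\label{eq_wF}
p_r\leq w_r\leq1,\qquad|\triangle_jw_r|\leq w_r/r,\qquad
|F_r|\leq\la N\ra p_r\leq r .
\end{equation}

\begin{Lemma}\label{lem_loc}
There are $\eps_0\in(0,1]$ and $C$ with the following property. Let
$b:\Z^d\to[-\eps_0,\eps_0]$, $|z-\lambda|\leq\eps_0$ and $r\geq1/\eps_0$. If
$u\in\HH$ satisfies $\psi u=0$, and $g:=(H_0+b-z)u$, then
\[
\|p_ru\|^2\leq C\big(r|\im z|\,\|u\|^2+|\la g,F_ru\ra|+\|g\|^2\big).
\]
\end{Lemma}

\begin{proof}
With $s=v\cdot\mu$ and $t=v\cdot\nu$ one has
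\[
F_r(\nu)-F_r(\mu)=w_r(\mu)\Big(t-s+\frac{t|s|-s|t|}{r}\Big)w_r(\nu),
\qquad\big|t|s|-s|t|\big|\leq(t-s)^2 .
\]
The Fourier multiplier $v\cdot\nabla h$ has the blocks $i(t-s)h_{\mu-\nu}$.
Hence
\[
i[H_0,F_r]=w_r\,(v\cdot\nabla h+B_r)\,w_r\qquad\text{with }\|B_r\|\leq C/r .
\]
By applying \eqref{eq_pos} to the vector $w_ru$ we obtain
\[
(\gamma-C/r)\|w_ru\|^2\leq\la u,i[H_0,F_r]u\ra
+C_0\|(H_0-\lambda)w_ru\|^2+C_0\|\psi w_ru\|^2 .
\]
Since $b$ commutes with $F_r$, the first term on the right is at most
\[
2\big|\im\la(H_0+b)u,F_ru\ra\big|\leq2|\la g,F_ru\ra|+2r|\im z|\,\|u\|^2 .
\]
For the other two terms we write
\[
(H_0-\lambda)w_ru=[H_0,w_r]u+w_rg+(z-\lambda-b)w_ru,\qquad
\psi w_ru=[\psi,w_r]u .
\]
Both commutators are $O(w_r/r)$ by \eqref{eq_wF} and Lemma~\ref{lem_O}. So
these two terms add up to at most $C\|g\|^2+C\eps_0^2\|w_ru\|^2$, with $C$
independent of $\eps_0$. It remains to take $\eps_0$ small and to use
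$p_r\leq w_r$.
\end{proof}

We now add up the directions and include the perturbation.

\begin{Definition}
An operator in $\HH$ is \emph{admissible} if it has the form $H_0+b+Q$, where
$b:\Z^d\to\R$ tends to $0$ at infinity, $Q$ is self-adjoint with
$Q(\mu,\nu)=0$ for $|\mu-\nu|>L$, and for some $\alpha$
\[
|\triangle_jb(\mu)|\leq\rho_\alpha(\mu),\qquad
\|Q(\mu,\nu)\|\leq\rho_\alpha(\mu)\qquad\text{for all }j,\mu,\nu .
\]
\end{Definition}

\begin{Proposition}\label{prop_main}
Let $S$ be admissible and let $I\subset\R\setminus\tau$ be compact. There are a
constant $C$ and a finite subset of $\Z^d$, with characteristic function $P$,
such that
\begin{equation}\label{eq_main}
\|p_ru\|\leq C\big(\|(r+|N|)(S-z)u\|+\|Pu\|\big)
\end{equation}
for all $u\in\HH$, all $r\geq1$ and all $z\in\C$ with $\re z\in I$. If $S=H_0$
one can take $P=0$.
\end{Proposition}

\begin{proof}
Put $f:=(S-z)u$. We may assume that $\|\la N\ra f\|<\infty$. Since
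$|\im z|\,\|u\|\leq\|f\|$, only the $z$ close to $I$ matter. By compactness it
is then enough to fix $\lambda\in I$ and to consider $|z-\lambda|\leq\eps_0$,
where $\eps_0$ is chosen so that Lemma~\ref{lem_loc} holds for every $\ell$. We
may also assume that $r\geq1/\eps_0$, because the inequality for $r=1/\eps_0$
implies it for smaller $r$, with the constant $C/\eps_0$.

(i) Suppose first that $\|b\|_\infty\leq\eps$ and $\|\alpha\|_1\leq\eps$, where
$\eps\in(0,\eps_0]$ will be fixed below. In this step the constants depend only
on $H_0$, $L$ and $\lambda$. As $\chi_\ell$ commutes with $H_0$,
\[
g_\ell:=(H_0+b-z)\chi_\ell u=\chi_\ell f+T_\ell u,\qquad
T_\ell:=[b,\chi_\ell]-\chi_\ell Q=O(\rho_\alpha).
\]
Let $F_r$ be associated with $v_\ell$. Then $F_r\chi_\ell=O(\la N\ra p_r)$, and
Lemma~\ref{lem_O} gives
\begin{align*}
|\la g_\ell,F_r\chi_\ell u\ra|
&\leq C\|\la N\ra f\|\,\|p_ru\|+C\la u,\rho_\alpha\la N\ra p_ru\ra,\\
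\|g_\ell\|^2&\leq C\|f\|^2+C\la u,\rho_\alpha^2u\ra .
\end{align*}
Note that $\rho_\alpha\leq1\leq\la N\ra p_r$. We apply Lemma~\ref{lem_loc} to
each term of $u=\sum_\ell\chi_\ell u$, and absorb the factor $\|p_ru\|$ in the
left-hand side. The result is
\begin{equation}\label{eq_sum}
\|p_ru\|^2\leq C\big(r|\im z|\,\|u\|^2+\|\la N\ra f\|^2
+\la u,\rho_\alpha\la N\ra p_ru\ra\big).
\end{equation}

To control the last term, set
$\Theta(r):=\sup_{s\geq r}s^{-1}\|p_su\|^2$, which is finite because
$u\in\HH$. The inequalities $\la N\ra p_s\leq s$ and $\la N\ra p_r\leq r$ give,
respectively,
\[
s^{-1}p_s^2\,\la N\ra p_r\leq
\begin{cases}
p_r^2&\text{if }s\leq r,\\
r\,s^{-1}p_s^2&\text{if }s\geq r.
\end{cases}
\]
Integration against $\alpha(s)\,\dd s$ yields
$\la u,\rho_\alpha\la N\ra p_ru\ra\leq\eps r\,\Theta(r)$. So \eqref{eq_sum}
becomes
\[
r^{-1}\|p_ru\|^2\leq
C\big(|\im z|\,\|u\|^2+r^{-1}\|\la N\ra f\|^2+\eps\,\Theta(r)\big).
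\]
This holds for all $r\geq1/\eps_0$, and the right-hand side is nonincreasing in
$r$. The left-hand side can therefore be replaced by $\Theta(r)$. We now fix
$\eps$ with $C\eps\leq1/2$ and get
\[
\|p_ru\|^2\leq r\,\Theta(r)\leq2C\big(r|\im z|\,\|u\|^2+\|\la N\ra f\|^2\big).
\]
Finally $r|\im z|\,\|u\|^2=r|\im\la f,u\ra|\leq\|(r+|N|)f\|\,\|p_ru\|$, and
\eqref{eq_main} follows with $P=0$. This step covers the case $S=H_0$.

(ii) For a general $S=H_0+b+Q$, take $\delta$ and $\beta$ from
Lemma~\ref{lem_sr}, with the $\eps$ just fixed. Let
$b':=\max\big(-\delta/2,\min(b,\delta/2)\big)$, and let $Q'$ be obtained from
$Q$ by deleting the blocks of norm larger than $\delta$. Then $Q'$ is
self-adjoint, and both $|\triangle_jb'(\mu)|$ and $\|Q'(\mu,\nu)\|$ are at most
$\min(\rho_\alpha(\mu),\delta)\leq\rho_\beta(\mu)$. So step (i) applies to
$S':=H_0+b'+Q'$. Since $b$ and $\rho_\alpha$ tend to $0$, the operator $S-S'$
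has finitely many nonzero blocks. Hence, for a suitable $P$,
\[
\|\la N\ra(S'-z)u\|\leq\|\la N\ra f\|+C\|Pu\| .
\]
We insert this in the last displayed inequality of step (i), written for $S'$:
\[
\|p_ru\|^2\leq C\big(r|\im z|\,\|u\|^2+\|\la N\ra f\|^2+\|Pu\|^2\big).
\]
As $S$ is self-adjoint, the bound
$r|\im z|\,\|u\|^2\leq\|(r+|N|)f\|\,\|p_ru\|$ still holds with $f=(S-z)u$. This
gives \eqref{eq_main}, with $C$ independent of $r$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

The proof has two parts. We first draw the consequences of \eqref{eq_main} for
any admissible operator. We then check that $H$ is admissible and conclude.

\subsection{Eigenvalues and resolvent bounds}

\begin{Proposition}\label{prop_cons}
Let $S$ be admissible and let $I\subset\R\setminus\tau$ be compact.
\begin{enumerate}
\item[(i)] $S$ has at most finitely many eigenvalues in $I$, counted with
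multiplicity, and $H_0$ has none.
\item[(ii)] If $S$ has no eigenvalue in $I$, then for every $\alpha$ the
operator $G=\rho_\alpha^{1/2}$ satisfies
\begin{equation}\label{eq_smooth}
\sup_{\re z\in I,\ \im z\neq0}|\im z|\,\|G(S-z)^{-1}\|^2<\infty .
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) If $Su=\lambda u$ with $\lambda\in I$, letting $r\to\infty$ in
\eqref{eq_main} gives $\|u\|\leq C\|Pu\|$. An orthonormal family $\{u_k\}$ of
such eigenvectors thus has at most $C^2\sum_k\|Pu_k\|^2\leq C^2\tr P$ elements.
For $S=H_0$ this bound is $0$.

(ii) We claim that $\|Pu\|\leq C'\|\la N\ra(S-z)u\|$ for some $C'$, all
$u\in\HH$ and all $z$ with $\re z\in I$. Otherwise there are $u_k$ and $z_k$
with $\re z_k\in I$, $\|Pu_k\|=1$ and $\|\la N\ra(S-z_k)u_k\|\to0$. Then
$\im z_k\to0$, because $\|u_k\|\geq1$. Moreover \eqref{eq_main} gives
$\limsup_k\|p_ru_k\|\leq C$ for each $r$. Along a subsequence,
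$z_k\to\lambda\in I$ and $u_k$ converges pointwise to a function $u$. By
Fatou's lemma $\|p_ru\|\leq C$ for all $r$, and so $u\in\HH$. Since $P$ has
finite support and $S$ has finite range, $\|Pu\|=1$ and $Su=\lambda u$. This
contradicts the hypothesis, and the claim is proved.

The term $\|Pu\|$ can thus be dropped from \eqref{eq_main}. As
$(r+|N|)p_r=r$, it follows that $\|p_r(S-z)^{-1}p_r\|\leq Cr$. The identity
$(S-z)^{-1}-(S-\bar z)^{-1}=2i\im z\,(S-z)^{-1}(S-\bar z)^{-1}$ then gives
\[
|\im z|\,\|p_r(S-z)^{-1}f\|^2\leq Cr\|f\|^2\qquad(f\in\HH,\ r\geq1).
\]
Integration against $\alpha(r)\,\dd r/r$ yields \eqref{eq_smooth}.
\end{proof}

The bound \eqref{eq_smooth} is the standard criterion for local Kato
smoothness. We shall use the following results of Kato and Lavine, see
\cite[Thms.~XIII.23, XIII.30 and XIII.31]{RS}.

\begin{Theorem}\label{thm_Kato}
Let $S_0,S_1$ be bounded self-adjoint operators, let $G_0,G_1$ be bounded
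operators, and let $J$ be a bounded open interval. Suppose that both pairs
$(S_k,G_k)$ satisfy \eqref{eq_smooth} with $I=\overline J$.
\begin{enumerate}
\item[(i)] If $G_k$ is injective, then $S_k$ is purely absolutely continuous
in $J$.
\item[(ii)] If $S_1-S_0=G_1^*G_0$, then the limits
$\slim_{t\to\pm\infty}e^{itS_1}e^{-itS_0}E_{S_0}(J)$ exist and have the same
range as $E_{S_1}(J)$.
\end{enumerate}
\end{Theorem}

\subsection{Form of the perturbation and proof of Theorem \ref{thm_main}}

\begin{Lemma}\label{lem_adm}
Under the hypotheses of Theorem~\ref{thm_main} the operator $H$ is admissible,
with $b(\mu):=R_l(\mu x_1)$.
\end{Lemma}

\begin{proof}
If $a$ is short-range on $A(X)$ and $\e$ is a fixed edge, then
$\mu\mapsto a(\mu\e)$ is short-range, by the translation invariance in
Lemma~\ref{lem_sr}. Let $x$ be a fixed vertex. Summing the increments of $R_l$
along the translates of a path from $x_1$ to $x$, we see that
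$\mu\mapsto R_l(\mu x)-b(\mu)$ is short-range. The choice $x=\delta_jx_1$ shows
that $\triangle_jb$ is short-range.

Let $Q:=H-H_0-b$. By \eqref{eq_H}, $\sup_\nu\|Q(\mu,\nu)\|$ is at most the sum
of the absolute values of the finitely many functions
\[
R_s(\mu x_k),\qquad R_l(\mu x_k)-b(\mu),\qquad c(\mu\e)-c_0(\e),\qquad
\sqrt{c(\mu\e)c(\mu\bar\e)}-\sqrt{c_0(\e)c_0(\bar\e)},
\]
where $1\leq k\leq n$ and $\e\in A_{x_k}$. The first three are short-range. In
particular $c$ is bounded, and so the absolute value of the fourth is at most
\[
\frac{|c(\mu\e)c(\mu\bar\e)-c_0(\e)c_0(\bar\e)|}{\sqrt{c_0(\e)c_0(\bar\e)}}
\leq C\big(|c(\mu\e)-c_0(\e)|+|c(\mu\bar\e)-c_0(\bar\e)|\big),
\]
which is short-range too. Lemma~\ref{lem_sr}, applied to
$\sum_j|\triangle_jb(\mu)|+\sup_\nu\|Q(\mu,\nu)\|$, provides $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The set $\tau$ is finite by Proposition~\ref{prop_finite}. Since $H_0$ and $H$
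are bounded, we may assume that $I$ is compact. Assertion 1 follows from
Lemma~\ref{lem_adm} and Proposition~\ref{prop_cons}(i).

Consequently $I$ is, up to a countable set, a disjoint union of countably many
open intervals $J_k$ whose closures contain no eigenvalue of $H$ or $H_0$. Take
$\alpha$ from Lemma~\ref{lem_adm} and put $G:=\rho_\alpha^{1/2}$, which is
injective. By Proposition~\ref{prop_cons}(ii), the pairs $(H_0,G)$ and $(H,G)$
satisfy \eqref{eq_smooth} on each $\overline{J_k}$. By
Theorem~\ref{thm_Kato}(i), both operators are purely absolutely continuous in
each $J_k$. A countable set carries no continuous measure, so the singular
continuous parts of $E_{H_0}$ and $E_H$ vanish on $I$. As $I$ is arbitrary,
they vanish on the open set $\R\setminus\tau$, which proves assertion 2. We
also obtain
\begin{equation}\label{eq_dec}
E_{H_0}(I)=\sum_kE_{H_0}(J_k),\qquad E_H^{ac}(I)=\sum_kE_H(J_k).
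\end{equation}

Suppose finally that $R_l\equiv0$. Then $H-H_0=Q=O(\rho_\alpha)$, and
Lemma~\ref{lem_O}(ii) shows that $Q=GBG$ with $B$ bounded. We apply
Theorem~\ref{thm_Kato}(ii) with $G_1=G$ and $G_0=BG$. The limits $W_\pm$ exist
on each $E_{H_0}(J_k)\HH$ and map it isometrically onto $E_H(J_k)\HH$. Together
with \eqref{eq_dec}, this proves assertion 3.
\end{proof}

\end{document}
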